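\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\m}{\mathsf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Global Existence for Three-Dimensional Director Fields with Equal Splay and Bend Constants}

\vspace{.2in}
{\bf Abstract}

\begin{quote}
Small perturbations of a constant state are shown to exist globally for the quasilinear wave system governing a three-dimensional director field with rotational inertia and Oseen--Frank energy, provided the splay and bend constants agree. The twist constant is arbitrary, and neither damping nor symmetry is assumed. For all positive elastic constants, solutions of size $\ep$ exist and decay like free waves up to time $\exp(c/\ep)$. When splay and bend differ, there are data for which this decay fails by time $\exp(C/\ep)$. The proof uses vector fields, a positive majorant for the fundamental solution, transport equations on the characteristic cones, and a local energy estimate which detects polarization.
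\end{quote}
\end{center}

\section{Introduction}

We study the long time behavior of a field of unit vectors on $\R^3$ which has rotational inertia and whose potential energy is the Oseen--Frank energy of a nematic liquid crystal. This energy contains three positive constants, measuring the resistance to splay, twist and bend. If all three are equal, the field is a wave map into the sphere. Otherwise it solves a quasilinear system whose wave speeds depend on the unknown itself. The linearized system carries splay waves and twist waves, and their two characteristic cones touch along the direction of the background field.

Our main theorem says that small, smooth, compactly supported perturbations of a constant field are global, and decay almost like free waves, whenever the splay and bend constants are equal. Nothing is required of the twist constant. For arbitrary constants we obtain almost global existence. We also show that the decay in the main theorem fails for some data whenever splay and bend differ. Thus equality of these two constants is necessary and sufficient for the constant field to be stable in this dispersive sense.

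The model was introduced by Saxton \cite{Sax} and by Hunter and Saxton \cite{HS}, and most of its theory is one-dimensional. For planar deformations, Glassey, Hunter and Zheng \cite{GHZ} proved that singularities form, and Bressan and Zheng \cite{BZ} constructed global conservative solutions. Weak solutions of the one-dimensional system were obtained in \cite{ZZ,CZZ}. Al\`{\i} and Hunter \cite{AH} analyzed the three-dimensional system by formal asymptotics. They found that twist waves are linearly degenerate, that splay waves are genuinely nonlinear unless splay equals bend, and that a twist wave generates a splay wave which then changes its speed. With equal splay and bend, Huang and Zheng \cite{HZ} proved that smooth one-dimensional solutions are global.

In several dimensions, radial solutions of related scalar equations can blow up \cite{DWY,HW}. To our knowledge, global smooth solutions near a constant director, without symmetry or damping of the director, have been constructed only in the one-constant case, where the director equation is semilinear. See Sideris \cite{Sid1} for wave maps, and Cai and Wang \cite{CW} and Huang, Jiang, Luo and Zhao \cite{HJLZ} for the coupling to a viscous fluid.

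The general small data theory does not cover the system, for two reasons. First, the coefficients depend on the undifferentiated solution. In that setting Lindblad \cite{Lin1} proved the lifespan bound $\exp(c/\ep)$ for scalar equations, while Metcalfe and Rhoads \cite{MR} obtained $\exp(c/\ep^{1/3})$ for systems with one speed. The global results of Alinhac \cite{Al2} and Lindblad \cite{Lin2} also concern a single cone. Second, most of the commuting vector fields are lost. Anderson \cite{And} and Klainerman and Wang \cite{KW} treated anisotropic systems with cubic nonlinearities. The closest result is that of Wang \cite{Wang}, who proved global existence for a quadratic system with two tangent cones. That system is semilinear and diagonal, involves only derivatives of the unknowns, and has no self-interactions. The director system has none of these properties.

Several of our tools are adapted from earlier work. Decay away from the cones comes from the scaling operator, as in Klainerman and Sideris \cite{KS}. We also use the Lorentz boost along the axis, whose commutation with two such wave operators is noted in \cite{Wang}. Transport equations along the cone are used as in \cite{Hor,Lin2}, and one step uses a weight of the type introduced by Alinhac \cite{Al1}. Splitting the nonlinear terms by spectral projections follows Sideris \cite{Sid2}, Sideris and Thomases \cite{ST} and Kessenich \cite{Kes}. Energies graded by the number of homogeneous or scaling fields appear in \cite{Lin2,Kes}.

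We begin by deriving the equations and their null structure. After fixing notation and stating the theorems, we bound the fundamental solution by an average of scalar ones and prove improved decay off the cones and near the axis. Transport equations for the two polarizations are derived next. We then prove a local energy estimate for the wrong polarization on each cone. It replaces Hardy's inequality, which is not available at the inner cone. The pointwise bounds and the energy bounds are then closed in turn, and the last section treats unequal splay and bend.

\section{Derivation of the Equations}

The director $n(t,x)\in S^2$ is a critical point of $\iint(\frac12|\p_tn|^2-W)\,dx\,dt$, where
\begin{equation}\label{OF}
W=\tfrac12k_1(\dv n)^2+\tfrac12k_2(n\cdot\curl n)^2+\tfrac12k_3|n\times\curl n|^2 .
\end{equation}
Here $k_1,k_2,k_3>0$ are the splay, twist and bend constants. We rescale time so that $k_3=1$. The expression $|\nabla n|^2-(\dv n)^2-|\curl n|^2$ is a divergence. We add $k_0/2$ times it to $W$, where $k_0=\min k_i$. This leaves the equations unchanged and gives $W\ge\frac12k_0|\nabla n|^2$.

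Take the background director to be $(0,0,1)$. Write $x=(y,z)\in\R^2\times\R$ and $n=(u,\sqrt{1-|u|^2})$ with $u\in\R^2$. Summing over $i,l=1,2,3$, the Lagrangian has the form
\[
\tfrac12g(u)\p_tu\cdot\p_tu-\tfrac12A^{il}(u)\p_lu\cdot\p_iu .
\]
The $2\times2$ matrices satisfy $g=I+O(|u|^2)$ and $(A^{il})^T=A^{li}$, and both quadratic forms are positive definite. The equation of motion is
\begin{equation}\label{eq}
\p_t(g\,\p_tu)-\p_i(A^{il}\p_lu)=\tfrac12\nabla_u\big(g\,\p_tu\cdot\p_tu-A^{il}\p_lu\cdot\p_iu\big),
\end{equation}
where $\nabla_u$ acts on the coefficients. Evaluating $W$ on gradients of rank one gives, for $w\in\R^2$ and $\nu=n'(u)w$,
\begin{equation}\label{symbol}
\xi_i\xi_lA^{il}(u)w\cdot w=\big(k_1|\xi|^2+(1-k_1)(n\cdot\xi)^2\big)|\nu|^2+(k_2-k_1)\big(n\cdot(\xi\times\nu)\big)^2 .
\end{equation}

Let $J$ be rotation of $\R^2$ by $\pi/2$. The linear part of \eqref{eq} is
\[
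L=\p_t^2-\p_z^2-L_y,\qquad L_y=k_1\nabla_y\dv_y+k_2J\nabla_y\curl_y .
\]
Put $\e_1(y)=y/|y|$ and $\e_2(y)=J\e_1(y)$. The matrix $A(\xi)=\xi_i\xi_lA^{il}(0)$ has eigenvectors $\e_j(\xi_y)$ and eigenvalues
\[
\Lambda_j(\xi)^2=k_j|\xi_y|^2+\xi_z^2,\qquad j=1,2 .
\]
These are the splay and twist modes. Let $\dot A^{il}[u]$ be the linear term in the Taylor expansion of $A^{il}(u)$. Then $Lu=Q+{}$(cubic terms), where
\begin{equation}\label{Q}
w\cdot Q=w\cdot\p_i(\dot A^{il}[u]\p_lu)-\tfrac12\dot A^{il}[w]\p_lu\cdot\p_iu .
\end{equation}

We write $\p$ for any space-time derivative and $\p_y$ for $\p_1$ or $\p_2$. A bilinear map $\m:\R^2\times\R^2\to\R^2$ is called \emph{null} if $w\cdot\m(w,w)=0$ for all $w$.

\begin{lemma}\label{structure}
We have $A^{33}(0)=I$ and $A^{3i}(0)=0$ for $i=1,2$, and $\dot A^{il}=0$ unless exactly one of $i,l$ equals $3$. Hence $Q$ is a finite sum of terms $\m(u,\p_y\p u)$ and $\m(\p_yu,\p u)$. If $k_1=1$, all the maps $\m$ can be taken null. If also $k_2=1$, they can be taken to be zero.
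\end{lemma}

\begin{proof}
The Lagrangian is invariant under rotation by $\pi$ about the $z$ axis. This rotation changes the signs of $u$ and $\p_zu$ and fixes $\p_yu$. Together with \eqref{symbol} and \eqref{Q}, this gives the first two assertions.

If $k_1=1$, then up to a divergence $W=\frac12|\nabla n|^2+\frac12(k_2-1)(n\cdot\curl n)^2$. The first term has no cubic part. With $v\wedge w=v_1w_2-v_2w_1$ and $\omega=\curl_yu$, we have $n\cdot\curl n=\omega-u\wedge\p_zu$ up to cubic terms. The cubic part of the Lagrangian is therefore $(k_2-1)\,\omega\,u\wedge\p_zu$, and
\[
w\cdot Q=(k_2-1)\big[(w_1\p_2-w_2\p_1)(u\wedge\p_zu)+2\omega\,w\wedge\p_zu+\p_z\omega\,w\wedge u\big].
\]
Every term contains the wedge product of two of its three vector arguments, so it is null.
\end{proof}

\section{Notation and Preliminaries}

We write $\norm{\cdot}$ for the $L^2(\R^3)$ norm and $\jp s=(1+s^2)^{1/2}$. Define
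\begin{gather*}
r_j=(|y|^2/k_j+z^2)^{1/2},\qquad q_j=t-r_j,\qquad d=\min(|q_1|,|q_2|),\\
m=t-|z|,\qquad\theta=(|y|+\sqrt t)/t,\qquad\K=\{\min(r_1,r_2)\le t-1\}.
\end{gather*}
The characteristic cones are $q_j=0$. In $\K$ we have
\begin{equation}\label{geom}
m\ge1,\qquad|y|^2\lesssim t^2-z^2\sim tm,\qquad\jp d\lesssim m\le t .
\end{equation}

We prescribe data
\begin{equation}\label{data}
(u,\p_tu)|_{t=2}=\ep(u_0,u_1),\qquad u_0,u_1\in C_0^\infty(\R^3;\R^2).
\end{equation}
By scale invariance we may assume they are supported in $\K$. A unique local smooth solution exists, and it continues as long as $|u|$ stays small and a high Sobolev norm stays bounded \cite{HKM}. The energy density is positive definite, so the usual domain of dependence argument applies, and the solution is supported in $\K$.

Let $S=t\p_t+x\cdot\nabla$, $K=z\p_t+t\p_z$ and $\Omega=y_1\p_2-y_2\p_1$. Besides $\p$ we use the three commuting operators
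\[
Z_\pm=S\pm K,\qquad Z_0=\Omega-J .
\]
They satisfy $LZ_\pm=(Z_\pm+2)L$ and $LZ_0=Z_0L$. The commutator $[Z,\p]$ is a combination of the $\p$, and $[Z,\p_y]$ is a combination of the $\p_y$. With $\Theta=y\cdot\nabla_y$,
\begin{equation}\label{Zpm}
Z_\pm-\Theta=(t\pm z)(\p_t\pm\p_z).
\end{equation}
The letter $\Gamma$ denotes any $\p$ or $Z$, and $|\Gamma^{\le k}V|$ is the sum of the absolute values of all products of at most $k$ of them applied to $V$. For $a=(\alpha,\beta)$ put
\[
U_a=\p^\alpha Z^\beta u,\qquad|a|=|\alpha|+|\beta|,\qquad[a]=|\beta| .
\]

The Leibniz rule and Lemma \ref{structure} give
\begin{equation}\label{comm}
LU_a=Q_a+C_a .
\end{equation}
Here $Q_a$ is a finite sum of terms of two types, always with $|b|+|c|\le|a|$ and $[b]+[c]\le[a]$:
\[
\text{(I)}\quad\m(U_b,\p_y\p U_c)\ \text{ with }|b|=[b],\qquad\qquad\text{(II)}\quad\m(\p_yU_b,\p U_c).
\]
A term in which some $\p$ falls on the first factor of $\m(u,\p_y\p u)$ has been counted as type II. The type I terms with $(b,c)=(0,a)$ are called \emph{principal}, and their sum is $\dot A^{il}[u]\p_i\p_lU_a$. In all other type I terms, $[c]<[a]$ and $|c|<|a|$. If $k_1=1$, all the maps $\m$ are null, since this property is preserved by exchanging the arguments and by rotations. Each term of $C_a$ is a smooth function of $u$ times at least three factors $U_b$, $\p U_b$ or $\p^2U_b$. It has two explicit derivatives $\p$ in all, and $\sum|b|\le|a|$.

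Moving the terms containing $\p^2U_a$ to the left, we also have
\begin{equation}\label{comm2}
g(u)\p_t^2U_a-A^{il}(u)\p_i\p_lU_a=Q_a'+C_a' .
\end{equation}
Here $Q_a'$ is $Q_a$ without its principal terms, and $C_a'$ has no factor $\p^2U_b$ with $|b|=|a|$.

For dyadic $\lambda$, let $P_\lambda$, $P_{\le\lambda}$ and $P_{>\lambda}$ be the Littlewood--Paley projections in $x$. At a fixed time let $\norm f_*$ be the $L^2$ norm of $\jp d^{-5/8}f$ over the section of $\K$. Along a ray from the origin, with $r=r_j$, we have $r^2|f(r)|^2\le2\int_r^\infty|f||\p_\rho f|\rho^2d\rho$. Since $\jp{q_j}^{-5/4}$ is integrable in $r$,
\begin{equation}\label{trace}
\norm f_*\lesssim\norm f^{1/2}\norm{\nabla f}^{1/2},\qquad\norm f_*\lesssim t\norm f_{L^\infty}.
\end{equation}
For $f$ supported in $\K$, duality and Poincar\'e's inequality then give
\begin{equation}\label{trace2}
\norm{P_{\le\lambda}f}\lesssim\lambda^{1/2}\norm{\jp d^{5/8}f},\qquad\norm f_*\lesssim t^{1/2}\norm{\nabla f}.
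\end{equation}

\section{Norms and Statement of the Main Theorems}

We fix the following constants, which are far from optimal:
\[
\kappa=10^{-2},\quad\eta=10^{-5},\quad M=2\cdot10^8,\quad N=3\cdot10^8,\quad\delta=\frac1{100(N+1)} .
\]
For $0\le h\le N$ define
\[
E_h(t)=\max_{|a|\le N,\ [a]\le h}\norm{\p U_a(t)},\qquad\delta_h=(h+1)\delta .
\]

\begin{theorem}\label{global}
Suppose $k_1=k_3$, and let $k_2>0$ be arbitrary. Let $u_0,u_1$ be as in \eqref{data}, and let $0<\ell\le10^{-6}\delta$. There are $\ep_0,C>0$ such that for $0<\ep\le\ep_0$ the problem \eqref{eq}, \eqref{data} has a unique smooth solution for all $t\ge2$. It satisfies
\[
\max_{|a|\le M}|U_a|\le C\ep t^{-1+\ell},\qquad|\nabla_yu|\le C\ep t^{-1},\qquad E_N(t)\le C\ep t^{1/100}.
\]
\end{theorem}

\begin{theorem}\label{almost}
Let $k_1,k_2,k_3>0$ be arbitrary, and let $u_0,u_1$ be as in \eqref{data}. There are $\ep_0,c,C>0$ such that for $0<\ep\le\ep_0$ the smooth solution exists for $2\le t\le\exp(c/\ep)$. On this interval
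\[
\max_{|a|\le M}|U_a|\le C\ep t^{-1},\qquad E_N(t)\le C\ep t^{1/100}.
\]
\end{theorem}

\begin{theorem}\label{fail}
Suppose $k_1\ne k_3$. There are data $u_0,u_1$ as in \eqref{data} and a constant $C_*$ with the following property. For each $C>0$ and all sufficiently small $\ep$, there is no smooth solution on $2\le t\le\exp(C_*/\ep)$ which satisfies $|U_a|\le C\ep t^{-1+\eta}$ for all $|a|\le3$.
\end{theorem}

Theorem \ref{fail} shows that, for the decay estimates, the hypothesis of Theorem \ref{global} and the time scale of Theorem \ref{almost} are both sharp. It does not assert that a singularity forms, and we do not prove this. The first two theorems are proved in Section 10 and the third in Section 11.

\section{Bounds for the Fundamental Solution}

Let $\mathcal A_Rf(x)$ denote the average of $f$ over the ball in $\R^3$ with center $x$ and radius $R$.

\begin{lemma}\label{kernel}
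Let $T\ge2$ and $0\le f\in L^1(0,\infty)$. Let $F$ be the restriction of $T^{-2}f(d)$ to the set $\{T\le t\le2T,\ |x|\lesssim T\}$. If $V$ has zero data at $t=2$ and $|LV|\le F$, then
\[
|V|\lesssim t^{-1}\norm f_{L^1}.
\]
The same holds, uniformly in $R$, if $|LV|\le\mathcal A_RF$.
\end{lemma}

\begin{proof}
The forward fundamental solution of $\p_t^2-\p_z^2-k\Delta_y$ is the positive measure
\[
\Phi_k=\tfrac1{2\pi}\,\boldsymbol\delta\big(k(t^2-z^2)-|y|^2\big)\mathbf 1_{t>0},
\]
where $\boldsymbol\delta$ is the Dirac mass. That of $L$ is $\Phi=\Phi_{k_2}I+\nabla_y\otimes\nabla_y\Delta_y^{-1}(\Phi_{k_1}-\Phi_{k_2})$. For fixed $t>|z|$, the measure $\Phi_k$ is uniform on a circle and has mass $1/2$. By Newton's theorem,
\[
\nabla_y\Delta_y^{-1}\Phi_k=\frac y{4\pi|y|^2}\mathbf 1_{|y|^2>k(t^2-z^2)} .
\]
Differentiating once more, we find
\begin{equation}\label{Phi}
\Phi=\e_1\otimes\e_1\,\Phi_{k_1}+\e_2\otimes\e_2\,\Phi_{k_2}+\tfrac12(I-2\e_1\otimes\e_1)\int_{k_1}^{k_2}\Phi_k\,\frac{dk}k .
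\end{equation}
It is therefore enough to bound $\Phi_k*F$ uniformly for $k$ between $k_1$ and $k_2$. The last assertion will follow because $\mathcal A_R$ commutes with this convolution.

For $k,k'$ in this range we claim that
\begin{equation}\label{conv}
\Phi_k*(\mathbf 1_{t\lesssim T}\Phi_{k'})\lesssim\min(1,T/t).
\end{equation}
By symmetry take $z\ge0$, and put $v=t+z\ge t$. Then $\Phi_k=(2\pi kv)^{-1}\boldsymbol\delta(t-z-|y|^2/(kv))$. The convolution is at most a constant times
\[
\int_0^{\min(v,CT)}\!\!\int_{\R^2}\boldsymbol\delta\Big(t-z-\frac{|y'|^2}{k'v'}-\frac{|y-y'|^2}{k(v-v')}\Big)\frac{dy'\,dv'}{v'(v-v')} .
\]
After completing the square, the $y'$ integral of the Dirac mass is at most $\pi\big(\frac1{k'v'}+\frac1{k(v-v')}\big)^{-1}$. What remains is bounded by $C\int dv'/(k(v-v')+k'v')\lesssim\min(v,T)/v$. This proves \eqref{conv}.

Finally,
\[
f(d)\le\sum_j\int f(|\sigma|)\,\boldsymbol\delta(t-\sigma-r_j)\,d\sigma,\qquad\boldsymbol\delta(t-r_j)=4\pi k_jr_j\Phi_{k_j}.
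\]
On the support of $F$ only $\sigma\le2T$ and $t-\sigma=r_j\lesssim T$ occur. Hence
\[
\Phi_k*F\lesssim T^{-1}\int_{\sigma\le\min(t,2T)}f(|\sigma|)\min\Big(1,\frac T{t-\sigma}\Big)d\sigma\lesssim t^{-1}\norm f_{L^1}.\qedhere
\]
\end{proof}

Multiplying by a cutoff in time, we see from the lemma that solutions of $LV=0$ with $C_0^\infty$ data are $O(t^{-1})$. In particular the free wave with the data of $U_a$ is $O(\ep/t)$.

\section{Decay Away from the Cones and Near the Axis}

\begin{lemma}\label{KSlem}
Let $V$ be smooth and supported in $\K$, and let $0\le p\le p'\le p+1$. Suppose that at some time $t$,
\[
|Z^{\le2}V|\le B\jp d^{-p},\qquad|\p Z^{\le1}V|+t|LV|\le B\jp d^{-p'} .
\]
Then $|\p V|\lesssim B\jp d^{-(1+p+p')/2}$ at that time.
\end{lemma}

\begin{proof}
For $y\ne0$ write $V=\phi_1\e_1+\phi_2\e_2$. The operators $\Theta$ and $Z_\pm$ act componentwise, and $Z_0$ acts as $\Omega$ on the components. Also
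\[
|y|\dv_yV=(\Theta+1)\phi_1+\Omega\phi_2,\qquad|y|\curl_yV=(\Theta+1)\phi_2-\Omega\phi_1 .
\]
Put $X=|\Theta Z^{\le1}V|+|Z^{\le2}V|$. It follows that $|y|^2\e_j\cdot L_yV=k_j\Theta^2\phi_j+O(X)$. By \eqref{Zpm},
\[
(t^2-z^2)(\p_t^2-\p_z^2)V=(Z_+-\Theta)(Z_--\Theta)V=\Theta^2V+O(X).
\]
Combining these identities and using \eqref{geom},
\[
k_j\frac{t^2-r_j^2}{t^2-z^2}\,\Theta^2\phi_j=O(X+tm|LV|).
\]
Thus $d|\Theta^2V|\lesssim mX+tm^2|LV|$. From \eqref{Zpm} we also have
\[
|\p_t^2V|\lesssim m^{-2}(|\Theta^2V|+X),\qquad X\lesssim m|\p Z^{\le1}V|+|Z^{\le2}V| .
\]
Since $\jp d\lesssim m$, we obtain
\[
d\,|\p_t^2V|\lesssim|\p Z^{\le1}V|+m^{-1}|Z^{\le2}V|+t|LV|\lesssim B\jp d^{-p'} .
\]

A homogeneous second order elliptic system $\mathcal L$ with constant coefficients satisfies the interior estimate
\begin{equation}\label{ell}
|\nabla V(x)|\lesssim R^{-1}\sup_{|x'-x|\le R}|V|+R\sup_{|x'-x|\le R}|\mathcal LV| .
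\end{equation}
We may assume $d\ge1$. Take $\mathcal L=\p_z^2+L_y$, so that $\mathcal LV=\p_t^2V-LV=O(Bd^{-1-p'})$. Take $R=c\,d^{(1+p'-p)/2}\le cd$ with $c$ small. This bounds $\nabla V$. The time derivative is bounded through $t\p_t=S-x\cdot\nabla$.
\end{proof}

From now on $\ep_1$ denotes a small positive number.

\begin{corollary}\label{decay}
Let $0\le\varpi\le\eta$, and suppose $|U_a|\lesssim\ep_1t^{-1+\varpi}$ for $|a|\le M'$. Then for $|a|\le M'-5$ and $k=1,2$,
\begin{align}
|\p^kU_a|&\lesssim\ep_1t^{-1+4\varpi}\jp d^{-k/2-1/4},\label{dec1}\\
|\p_y\p^{k-1}U_a|&\lesssim\ep_1t^{-1+4\varpi}(\theta/\jp d)^{1/40}\jp d^{-k/2-1/8}.\label{dec2}
\end{align}
\end{corollary}

\begin{proof}
Each term of $LU_a$ has at least two factors, and one of them is differentiated. We apply Lemma \ref{KSlem} three times.

With $V=U_a$ and $(p,p')=(0,0)$ we get $|\p U_a|\lesssim\ep_1t^{-1+2\varpi}\jp d^{-1/2}$ for $|a|\le M'-2$. With $(p,p')=(0,\frac12)$ we then get $|\p U_a|\lesssim\ep_1t^{-1+3\varpi}\jp d^{-3/4}$ for $|a|\le M'-3$. Finally, $V=\p U_a$ and $(p,p')=(\frac34,\frac34)$ give \eqref{dec1} for $k=2$.

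Now let $V=\p^{k-1}U_a$. Using \eqref{Zpm} with the sign of $z$, we have $|(\p_t^2-\p_z^2)V|\lesssim\theta|\Gamma^{\le2}V|$. Hence $|L_yV|\lesssim\theta\ep_1t^{-1+\varpi}$. Apply \eqref{ell} in the $y$ plane to $L_y$, with $R=\theta^{-1/2}\le t^{1/4}$. On such a disc $\theta$ changes by a bounded factor, so $|\p_yV|\lesssim\theta^{1/2}\ep_1t^{-1+\varpi}$. The geometric mean of this bound and \eqref{dec1}, with exponents $\frac1{20}$ and $\frac{19}{20}$, implies \eqref{dec2}.
\end{proof}

\section{Spectral Projections and the Transport Equations}

Fix $j\in\{1,2\}$, and write $r=r_j$, $q=q_j$, $\vartheta=|y|/r$ and $\p_r=r^{-1}x\cdot\nabla$. The function $\vartheta$ is constant on rays from the origin of $\R^3$, and $|\p_yq|\lesssim\vartheta$. Let $\Pi$ be the orthogonal projection onto the kernel of $I-A(\nabla r)$, and let $\Pi^\perp=I-\Pi$. If $k_1=k_2$, then $\Pi=I$. Otherwise $\Pi=\e_j\otimes\e_j$, and the nonzero eigenvalue of $I-A(\nabla r)$ has size comparable to $\vartheta^2$. For a large constant $t_1$ define
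\begin{align*}
\G_j&=\{t\ge t_1,\ |q|\le t^\kappa,\ \vartheta\ge t^{-\kappa}\},\\
\G_j^*&=\{t\ge t_1,\ |q|\le t^{1/4},\ \vartheta\ge\tfrac12t^{-\kappa}\},
\end{align*}
and let $\G=\G_1\cup\G_2$. In $\G_j^*$ we have $d=|q|$. The profiles on the $j$th cone are
\[
G_a=r\,\Pi\,\p_tU_a .
\]

\begin{lemma}\label{transport}
Suppose $|U_a|\lesssim\ep_1t^{-1+\eta}$ for $|a|\le M'$. Then in $\G_j^*$, for $|a|\le M'-2$,
\begin{equation}\label{pol}
\p U_a=(\p q)\,r^{-1}G_a+O(\ep_1t^{-5/4+\eta}).
\end{equation}
In $\G_j$, for $|a|\le M'-3$,
\begin{equation}\label{tr}
\begin{split}
\big(\p_t+(1+\sigma\cdot u)\p_r\big)G_a={}&{\sum_{\rm I}}'\,\tilde\m(U_b,\p_tG_c)\\
&+\frac1r\sum_{\rm II}\tilde\m(G_b,G_c)+O(\ep_1t^{-6/5}).
\end{split}
\end{equation}
The sums run over the nonprincipal terms of $Q_a$, and $\tilde\m=\frac12(\p_yq)(\p q)\Pi\m=O(\vartheta)$. The vector $\sigma$ is bounded and depends only on the ray.
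\end{lemma}

\begin{proof}
The fields $D_i=\p_i+(\p_ir)\p_t$ annihilate $q$, and
\[
tD_z=K+\frac{zq}r\p_t,\qquad y\cdot D_y=S-q\p_t-zD_z,\qquad Jy\cdot D_y=\Omega .
\]
Therefore, in $\G_j^*$,
\begin{equation}\label{D}
|D^kV|\lesssim(\jp q/|y|)^k|\Gamma^{\le k}V|\quad(k=1,2),\qquad\jp q/|y|\lesssim t^{-3/4+\kappa}.
\end{equation}
Let $\bar A^{il}=\frac12(A^{il}(0)+A^{li}(0))$. Substituting $\p_i=D_i-(\p_ir)\p_t$ gives
\begin{equation}\label{Lsplit}
L=(I-A(\nabla r))\p_t^2+\bar A^{il}\big(2(\p_lr)D_i+\p_i\p_lr\big)\p_t-\bar A^{il}D_iD_l .
\end{equation}

Apply \eqref{Lsplit} to $V=U_a$, for which $|LV|\lesssim\ep_1t^{-2+2\eta}$, and project by $\Pi^\perp$. Since $\p_r^2V=\p_t^2V+O(|D\p V|)$, we find
\[
|\p_r^2\Pi^\perp V|\lesssim t^{2\kappa}\,t^{-3/4+\kappa}\,\ep_1t^{-1+\eta}.
\]
Interpolate between this and the bound for $V$, on the segment $|q|\le t^{1/4}$ of a ray. The result is $|\p_r\Pi^\perp V|\lesssim\ep_1t^{-5/4+\eta}$. Since $\p_t+\p_r=r^{-1}x\cdot D$, this and \eqref{D} prove \eqref{pol}.

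Next project \eqref{Lsplit} by $\Pi$. The operators $Z$ commute with $\Pi$, and $|\p\Pi|\lesssim|y|^{-1}$. So \eqref{D} and \eqref{pol} give $|D\Pi^\perp\p_tV|\lesssim\ep_1t^{-9/4+2\kappa+\eta}$ in $\G_j$. We may therefore replace $\p_tV$ by $G_a/r$ in the middle term.

The matrices $\bar A^{il}$ are symmetric. Differentiating the eigenvalue $\Lambda_j^2$ at $\xi=\nabla r$ shows that $\Pi\bar A^{il}(\p_lr)\Pi=(x_i/r)\Pi$. If $k_1\ne k_2$, it follows that for scalar $\phi$,
\[
\e_j\cdot\bar A^{il}\big(2(\p_lr)D_i+\p_i\p_lr\big)(\phi\,\e_j)=2\frac xr\cdot D\phi+\phi\dv\frac xr=\frac2r(\p_t+\p_r)(r\phi).
\]
If $k_1=k_2$, the $\bar A^{il}$ are scalar and the same formula holds componentwise. Hence
\begin{equation}\label{tr0}
2(\p_t+\p_r)G_a=r\,\Pi Q_a+O(\ep_1t^{-6/5}).
\end{equation}

Insert \eqref{pol} into $Q_a$. This produces errors $O(\ep_1t^{-5/4+2\eta})$ and the two sums in \eqref{tr}. The principal terms contribute $\frac12\Pi\dot A^{il}[u](\p_ir)(\p_lr)\Pi\,\p_tG_a$. This has the form $(\sigma\cdot u)\p_tG_a$: that is clear if $\Pi$ has rank one, and it follows from \eqref{symbol} if $k_1=k_2$. By \eqref{tr0}, $\p_tG_a=-\p_rG_a+O(\ep_1t^{-1+2\eta})$. This gives \eqref{tr}.
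\end{proof}

\section{Local Energy Decay}

Formula \eqref{pol} says that a wave near the $j$th cone is polarized along $\e_j$, but its proof costs two vector fields. The next lemma gives an averaged version which costs none. Norms marked $t,x$ are taken in $L^2([T,T']\times\R^3)$.

\begin{lemma}\label{led}
Let $k_1\ne k_2$ and $T\le T'\le2T$. Let $\zeta>0$ be small, and let $\lambda T\ge\zeta^{-19}$. Suppose that $0\le\chi\le1$, that $|\nabla\chi|\lesssim(\zeta^8T)^{-1}$, and that $\chi$ is supported where $|q_j|\le\zeta^8T$ and $|y|\ge\zeta T/2$. Then
\begin{multline*}
\norm{\chi\Pi^\perp P_\lambda\p_tV}_{t,x}+\lambda\norm{\chi\Pi^\perp P_\lambda V}_{t,x}\\
\lesssim\zeta T^{1/2}\Big(\norm{P_\lambda\p V(T)}+\int_T^{T'}\norm{P_\lambda LV}\,dt\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $X=\chi J\e_j(y)$, so that $|\nabla X|\lesssim(\zeta^8T)^{-1}$. By Duhamel's formula and Minkowski's inequality, it suffices to prove
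\[
\norm{X\cdot v}_{t,x}^2\lesssim\zeta^2T\norm f^2\qquad\text{when}\quad\hat v(t,\xi)=e^{\mp\mathrm it\Lambda_i(\xi)}\e_i(\xi_y)\hat f(\xi).
\]
Here $i\in\{1,2\}$, and $\hat f$ is scalar and supported in $|\xi|\sim\lambda$.

Split frequency space into disjoint sectors of aperture $\zeta^{10}$ around unit vectors $\xi^\nu$, and write $v=\sum v_\nu$ accordingly. Smoothing $X$ to frequencies at most $\zeta^{10}\lambda$ changes it by $O((\zeta^{18}\lambda T)^{-1})=O(\zeta)$ in $L^\infty$. After this change the Fourier supports of the $X\cdot v_\nu$ have bounded overlap. So it is enough to treat a single $v_\nu$.

If $i=j$ and $|\xi^\nu_y|\ge\zeta^2$, put $w=|X\cdot\e_j(\xi_y^\nu)|^2$. In this case $\e_j(\xi_y)$ varies by $O(\zeta^8)$ on the sector. In all other cases put $w=\chi^2$. Then
\[
\norm{X\cdot v_\nu}^2\lesssim\int w|v_\nu|^2dx+\zeta^2\norm{v_\nu}^2 .
\]
Let $\mathsf v=\pm\nabla\Lambda_i(\xi^\nu)$ be the group velocity. It satisfies $r_i(\mathsf v)=1$, and $\mathsf v_y$ is parallel to $\xi^\nu_y$ and of comparable length. We claim that for every $x_0$,
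\begin{equation}\label{line}
\int_T^{T'}w(s,x_0+s\mathsf v)\,ds\lesssim\zeta^2T .
\end{equation}

The quadratic polynomial $s^2-r_j(x_0+s\mathsf v)^2$ is $O(\zeta^8T^2)$ wherever the integrand is nonzero. Its leading coefficient is $\mu=|\mathsf v_y|^2(k_i^{-1}-k_j^{-1})$, and its constant term is $-r_j(x_0)^2$. If $|\mu|\ge\zeta^4$ or $|x_0|\ge\zeta^2T$, the set of such $s$ has measure $O(T(\zeta^8/\zeta^4)^{1/2})$, and \eqref{line} holds. Otherwise, at any point where the integrand is nonzero, $y=s\mathsf v_y+O(\zeta^2T)$ and $|y|\ge\zeta T/2$. Thus $|\mathsf v_y|\gtrsim\zeta$. This forces $i=j$ and $|\xi^\nu_y|\ge\zeta^2$. Moreover the lines spanned by $y$ and $\xi^\nu_y$ make an angle $O(\zeta)$, so $w\lesssim\zeta^2$. This proves \eqref{line}.

Define $\varrho(t,x)=\int_t^{T'}w(s,x+(s-t)\mathsf v)\,ds$. Then
\[
(\p_t+\mathsf v\cdot\nabla)\varrho=-w,\qquad0\le\varrho\lesssim\zeta^2T,\qquad|\nabla\varrho|\lesssim\zeta^{-8}.
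\]
We have $(\p_t+\mathsf v\cdot\nabla)v_\nu=\mp\mathrm i\mathcal Bv_\nu$, where $\mathcal B$ is the self-adjoint multiplier with symbol $\Lambda_i(\xi)-\nabla\Lambda_i(\xi^\nu)\cdot\xi$, smoothly cut off near the sector. This symbol vanishes to second order on the ray through $\xi^\nu$. It is thus $\zeta^{20}\lambda$ times a bump function on a box with sides $\lambda$, $\zeta^{10}\lambda$, $\zeta^{10}\lambda$. Its kernel $\mathsf k$ satisfies $\int|x||\mathsf k|\,dx\lesssim\zeta^{10}$. Therefore $[\varrho,\mathcal B]$ has norm $O(\zeta^2)$ on $L^2$, and
\[
\frac d{dt}\int\varrho|v_\nu|^2dx=-\int w|v_\nu|^2dx+O(\zeta^2\norm{v_\nu}^2).
\]
Integrating over $[T,T']$ finishes the proof.
\end{proof}

\section{Bootstrapping the Pointwise Bounds}

Theorems \ref{global} and \ref{almost} are proved together. Let $\ep_1=C_1\ep$ with $C_1\ge1$. Assume that the solution exists on $[2,T_*]$ and satisfies
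\begin{equation}\label{boot}
|U_a|\le\ep_1t^{-1+\ell}\quad(|a|\le M),\qquad E_h\le\ep_1t^{\delta_h}\quad(0\le h\le N).
\end{equation}
We distinguish two cases.

\emph{Case A:} the $k_i$ are arbitrary, $\ell=0$, and $\ep_1\log T_*\le c_0$ for a small constant $c_0$.

\emph{Case B:} $k_1=1$, $0<\ell\le10^{-6}\delta$, and $T_*$ is arbitrary.

Implicit constants may depend on the $k_i$, on $u_0,u_1$ and on $\ell$. They do not depend on $\ep$, $C_1$, $c_0$ or $T_*$.

\begin{lemma}\label{interp}
For $|a|\le M+15$ we have $|U_a|\lesssim\ep_1t^{-1+\eta/4}$.
\end{lemma}

\begin{proof}
Let $\mu_k=\sup_{t\le T}t\norm{\Gamma^{\le k}u}_{L^\infty}$. Then $\mu_M\lesssim\ep_1T^\ell$. Since $\norm V_{L^\infty}\lesssim\norm{\nabla V}_{H^1}$, also $\mu_{N-1}\lesssim\ep_1T^2$. So we may assume $T\ge4$.

Starting from a point of $\K$, the flow of each $\Gamma$ can be followed for a fixed small time, in at least one direction, without leaving $2\le t\le T$. Meanwhile $t$ changes by a bounded factor. Landau's inequality $|f'|^2\lesssim\sup|f|\,(\sup|f|+\sup|f''|)$ along these curves gives $\mu_k^2\lesssim\mu_{k-1}\mu_{k+1}$. Hence $\mu_{M+15}\lesssim\mu_M^{1-s}\mu_{N-1}^s$ with $s=15/(N-1-M)$. Finally $\ell+2s\le\eta/4$.
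\end{proof}

Consequently \eqref{dec1} and \eqref{dec2} hold with $4\varpi=4\ell$ for $|a|\le M-5$, and with $4\varpi=\eta$ for $|a|\le M+10$. Lemma \ref{transport} also applies for $|a|\le M+10$.

Call a function \emph{negligible} if it is supported in $\K$ and is $O(\ep_1^2t^{-2-\eta}\jp d^{-9/8})$. By Lemma \ref{kernel}, summed over dyadic $T$, a negligible source contributes $O(\ep_1^2/t)$ to the solution. Let $|a|\le M$. Then $C_a$ is negligible by \eqref{dec1}. Outside $\G$ we have $\theta/\jp d\lesssim t^{-\kappa}$, so $Q_a$ is negligible there by \eqref{dec1} and \eqref{dec2}. In $\G_j$, formula \eqref{pol} gives, up to negligible terms,
\begin{equation}\label{source}
\begin{split}
|U_b||\p_y\p U_c|&\lesssim t^{-1}\vartheta|U_b||\p_tG_c|,\\
|\p_yU_b||\p U_c|&\lesssim t^{-2}\vartheta|G_b||G_c| .
\end{split}
\end{equation}

\begin{lemma}\label{pointwise}
Let $|a|\le M$. In Case A, $t|U_a|\lesssim\ep+\ep_1^2\log t$. In Case B, $t|U_a|\lesssim\ep+\ep_1^2t^\ell$, and if $[a]=0$, then also
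\begin{equation}\label{sharp}
|\p_yU_a|\lesssim\frac{\ep_1}t,\qquad|\p U_a|\lesssim\frac{\ep_1}t\Big(\frac t{m+\sqrt t}\Big)^{1/8}\quad\text{in }\K .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set of $a$ with $|a|\le M+1$ and $[a]\le M$. Put $p_a=5/8$ if $|a|=[a]$, and $p_a=9/8$ otherwise. Let $W_h(t)$ be the supremum of
\[
\vartheta^{1/4}\jp q^{p_a}|G_a|
\]
over $j=1,2$, over $a\in\mathcal I$ with $[a]\le h$, and over the points of $\G_j$ up to time $t$. By \eqref{dec1},
\begin{equation}\label{weakG}
|G_a|\lesssim\ep_1t^\eta\jp q^{-p_a-1/8}.
\end{equation}
So the weighted quantity is $O(\ep_1)$ on the boundary of $\G_j$, where $t=t_1$, $|q|=t^\kappa$ or $\vartheta=t^{-\kappa}$.

The characteristics of \eqref{tr} stay on a fixed ray, so $\vartheta$ is constant along them. We follow each one backward until it meets the boundary. In the first sum of \eqref{tr} we have $|b|\le M$, and $\p_tG_c=G_{c'}$ with $c'\in\mathcal I$, $[c']<[a]$ and $p_{c'}\ge p_a$. In the second sum $b,c\in\mathcal I$ and $p_b+p_c\ge p_a$.

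\medskip
\noindent\textit{Case A.}
Along a characteristic $q$ changes by $O(\ep_1\log T_*)=O(1)$. Hence
\[
W_M(t)\lesssim\ep_1+\int_{t_1}^t(\ep_1W_M+W_M^2)\frac{ds}s .
\]
If $c_0$ is small, comparison with the corresponding differential equation gives $W_M\lesssim\ep_1$. By \eqref{source}, $|LU_a|\lesssim\ep_1^2t^{-2}\jp d^{-9/8}$ for $|a|\le M$. Lemma \ref{kernel} now gives the result.

\medskip
\noindent\textit{Case B, Step 1: mollified sources.}
Let $\varphi_R$ be a standard mollifier supported in $|x|\le R$, where $R\ge1$. Suppose that
\begin{equation}\label{hyp}
|\p_y\p^{k-1}U_c|\lesssim\ep_1t^{-1+\varpi}\jp d^{-k/2-1/8},\qquad k=1,2,\quad|c|\le M .
\end{equation}
We already know this for $\varpi=\eta$. Let $\mathcal P_h=\sum|\p_yU_b||\p U_c|$, summed over $|b|,|c|\le M$ with $[b]+[c]\le h$. We claim that for $|a|\le M$ and $[a]\le h$,
\begin{equation}\label{moll}
|\varphi_R*LU_a|\lesssim\mathcal A_R\big(\mathcal P_h+\ep_1^2t^{-2+\ell+\varpi}f_R(d)\mathbf 1_\K+\text{negligible}\big),
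\end{equation}
where
\[
f_R(d)=R^{-1}\jp d^{-5/8}\mathbf 1_{d\le2R}+\jp d^{-9/8}\mathbf 1_{d\ge R},\qquad\norm{f_R}_{L^1}\lesssim R^{-1/8}.
\]
Only the type I terms $\m(U_b,\p\p_yU_c)$ need comment. If $\p=\p_t$, substitute $\p_t=t^{-1}(S-x\cdot\nabla)$. The term containing $S$ is negligible. Split the rest with a Lipschitz cutoff which equals $1$ for $d\le R$ and $0$ for $d\ge2R$. The outer part is bounded directly by \eqref{boot} and \eqref{hyp}. In the inner part, integrate the spatial derivative by parts off $\p_yU_c$. When it falls on $U_b$ we get a term of $\mathcal P_h$. When it falls on $\varphi_R$ or on the cutoff we gain $R^{-1}$. When it falls on $x/t$ the result is negligible. This proves \eqref{moll}.

\medskip
\noindent\textit{Step 2: unweighted bounds.}
Since the maps $\m$ are null (and zero if $k_2=1$), we have $\Pi\m(\Pi\,\cdot,\Pi\,\cdot)=0$. So the second sum in \eqref{tr} vanishes, and $u$ and $U_b$ enter only through $\Pi^\perp u$ and $\Pi^\perp U_b$. Let $\psi_b$ be the value of $\Pi^\perp U_b$ at the point $q=0$ on the same ray and at the same time. By \eqref{pol}, $\Pi^\perp U_b=\psi_b+O(\ep_1t^{-5/4+\kappa+\eta})$ in $\G_j$. Thus
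\begin{equation}\label{trnull}
\big(\p_t+(1+\sigma\cdot\psi_0)\p_r\big)G_a={\sum_{\rm I}}'\,\tilde\m(\psi_b,\p_tG_c)+O(\ep_1t^{-6/5}).
\end{equation}
The speed no longer depends on $r$, so the flow on each ray is a translation.

If $[a]=0$, the sum is empty and $\vartheta^{1/4}|G_a|\lesssim\ep_1$ in $\G_j$. There $m+\sqrt t\lesssim t\vartheta^2$, so \eqref{sharp} follows from \eqref{pol}. Outside $\G$, either $d\ge t^\kappa$ or $m+\sqrt t\lesssim t^{1-2\kappa}$, and \eqref{sharp} follows from \eqref{dec1} and \eqref{dec2}.

For $t\ge t_1$ and $h\le M$ define
\[
B_h(t)=\sup\vartheta^{1/4}\Big(\int_{|q|\le t^\kappa}|G_a|^2dr\Big)^{1/2},\qquad\Psi_h(t)=\sup t|\psi_b| .
\]
The suprema are over both cones, over rays with $\vartheta\ge t^{-\kappa}$, over $a\in\mathcal I$ with $[a]\le h$, and over $|b|=[b]\le h$. Set both quantities to zero for $t<t_1$.

Apply the $L^2$ energy identity for \eqref{trnull} on a ray, starting when the ray enters $\G_j$. The initial weighted norm is $O(\ep_1)$, because $p_a>1/2$. By \eqref{weakG}, the flux through $|q|=t^\kappa$ is $O(t^{\kappa-1}\ep_1^2t^{2\eta-3\kappa/2})$, which is integrable. Hence $B_0\lesssim\ep_1$ and
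\begin{equation}\label{Bh}
B_h(t)\lesssim\ep_1+\sum_{h'+h''\le h,\ h''<h}\int_{t_1}^t\Psi_{h'}B_{h''}\frac{ds}s .
\end{equation}

To bound $\Psi_h(t)$, fix $R=t^\kappa$. By \eqref{pol} and the bound $|\nabla\Pi|\lesssim|y|^{-1}$,
\[
t|\psi_b|\lesssim\ep_1+t\norm{\varphi_R*U_b(t)}_{L^\infty}.
\]
We use \eqref{moll} with $\varpi=\eta$ at times $s\le t$. In Lemma \ref{kernel}, the term with $f_R$ contributes at most $\ep_1^2t^{\ell+\eta-\kappa/8}\le\ep_1^2$ to $t|\varphi_R*U_b|$. Up to negligible terms, $\mathcal P_h(s)$ is bounded by a sum of functions $F=s^{-2}\vartheta|G_b||G_c|\mathbf 1_{\G_j}$. A ball of radius $s^\kappa$ which meets $\G_j$ subtends a solid angle $O(s^{2\kappa-2})$. Integrating along rays, we obtain
\[
\mathcal A_{s^\kappa}F\lesssim s^{-2-\kappa}\mathbf 1_{d\lesssim s^\kappa}B_{[b]}(s)B_{[c]}(s).
\]
Since $s^\kappa\le R$, we have $\mathcal A_RF\lesssim\mathcal A_{2R}\mathcal A_{s^\kappa}F$. Lemma \ref{kernel} now gives
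\begin{equation}\label{Psih}
\Psi_h(t)\lesssim\ep_1+\sum_{\text{dyadic }T\le t}\ \sup_{T\le s\le\min(2T,t)}\ \sum_{h'+h''\le h}B_{h'}(s)B_{h''}(s).
\end{equation}

Fix $\nu>0$. We claim that $B_h+\Psi_h\lesssim\ep_1t^{2^h\nu}$ if $\ep_1$ is small. For $h=0$ this is clear. For $h\ge1$, quantities of index $h$ appear on the right of \eqref{Bh} and \eqref{Psih} only multiplied by $B_0\lesssim\ep_1$. They can be absorbed after taking the supremum of $t^{-2^h\nu}(B_h+\Psi_h)$. The remaining products are $O(\ep_1^2s^{2^h\nu})$ by induction. This proves the claim. Renaming $\nu$, we have $\Psi_M\lesssim\ep_1t^\nu$ for any fixed $\nu>0$.

\medskip
\noindent\textit{Step 3: weighted bounds.}
Along a characteristic of \eqref{trnull}, $q$ changes by $O(t^\nu)$ up to time $t$. So $\jp q^{p_a}$ changes by a factor $O(t^{2\nu})$. With $W_{-1}=0$ we get
\[
W_h(t)\lesssim t^{2\nu}\Big(\ep_1+\int_{t_1}^ts^{-1+\nu}W_{h-1}\,ds\Big).
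\]
Thus $W_M\lesssim\ep_1t^{3(M+1)\nu}$. Choose $\nu$ so that $W_M\lesssim\ep_1t^{\ell/100}$. Then \eqref{hyp} holds with $\varpi=\ell/100$, by \eqref{pol} in $\G$ and by \eqref{dec2} outside $\G$. Also $\mathcal P_M\lesssim\ep_1^2t^{-2+\ell/50}\jp d^{-9/8}$.

\medskip
\noindent\textit{Step 4: conclusion.}
Apply \eqref{moll} and Lemma \ref{kernel} again, now with $R=t^{\ell/2}$ and $\varpi=\ell/100$. For $|b|\le M$ this gives
\[
t|\varphi_R*U_b|\lesssim\ep_1t^{15\ell/16+\ell/100}.
\]
In $\G_j^*$ we have $|\nabla U_b|\lesssim\ep_1t^{-1+\ell/100}\vartheta^{-1/4}$. This follows from Step 3 in $\G_j$ and from \eqref{dec1} in $\G_j^*\setminus\G_j$. The difference $U_b-\varphi_R*U_b$ is bounded by $R$ times this gradient, so
\[
|U_b|\lesssim\ep_1t^{-1+15\ell/16+\ell/100}\vartheta^{-1/4}\quad\text{in }\G_j .
\]
Since $\frac{15}{16}+\frac2{100}<1$, the bounds \eqref{source} give $|LU_a|\lesssim\ep_1^2t^{-2+\ell}\jp d^{-9/8}$ for $|a|\le M$. A last application of Lemma \ref{kernel} completes the proof.
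\end{proof}

\section{Energy Estimates}

We continue to assume \eqref{boot}. Call an index $b$ \emph{low} if $|b|\le N/2$. In each nonlinear term at most one index is not low. Factors of low index, and their first derivatives, obey \eqref{dec1} and \eqref{dec2} with $\varpi=\ell$.

For $|a|\le N$ the cubic terms satisfy
\begin{equation}\label{cubic}
\norm{\jp d^{5/8}C_a'}\lesssim\ep_1^3t^{-6/5}.
\end{equation}
Indeed, if the factor of highest index carries a $\p$, the left side is $O(\ep_1^2t^{5/8-2+8\ell}E_N)$. If it does not, the other factors supply $\jp d^{-5/4}$, and \eqref{trace2} gives $O(\ep_1^2t^{-3/2+8\ell}E_N)$.

We first bound the undifferentiated quantities $U_a$. Taking maxima over $|a|\le N$ and $[a]\le h$, define
\begin{gather*}
Y_h(t)=\max\norm{U_a(t)}_*,\\
\N_h(\lambda,t)=\max\Big(\norm{P_{\le\lambda}\p U_a(2)}+\int_2^t\norm{P_{\le\lambda}LU_a}\,ds\Big).
\end{gather*}
The energy inequality for $L$ gives $\norm{P_{\le\lambda}\p U_a(t)}\lesssim\N_h(\lambda,t)$. By \eqref{trace} and Bernstein's inequality,
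\begin{equation}\label{pieces}
\norm{P_\lambda U_a}_*\lesssim\lambda^{-1/2}\N_h(2\lambda,t),
\end{equation}
and for $\lambda\sim1/t$ the same bound holds for $P_{\le\lambda}U_a$.

\begin{lemma}\label{low}
In both cases, $Y_h\lesssim\ep_1t^{\delta_h+5\ell}$ and $\N_h(\lambda,t)\lesssim\ep_1(\lambda^{1/2}+\lambda)t^{\delta_h+9\ell}$.
\end{lemma}

\begin{proof}
By \eqref{comm2},
\[
LU_a=\big(g^{-1}A^{il}(u)-A^{il}(0)\big)\p_i\p_lU_a+g^{-1}(Q_a'+C_a').
\]
The term $(g^{-1}-I)Q_a'$ obeys \eqref{cubic}. Pull $\p_i$ out of the first term, and pull $\p_y$ out of each type I term. We get $LU_a=\p_iF^i+F$, where every quadratic term of $F$ is a product of two first derivatives. Hence
\[
\norm{F^i}\lesssim\ep_1t^{-1+4\ell}(E_h+Y_h),\qquad\norm{\jp d^{5/8}F}\lesssim\ep_1^2t^{-1+4\ell+\delta_h}.
\]
By \eqref{trace2},
\begin{equation}\label{Nh}
\N_h(\lambda,t)\lesssim\ep\lambda^{1/2}+\ep_1^2(\lambda^{1/2}+\lambda)t^{\delta_h+4\ell}+\ep_1\lambda\int_2^ts^{-1+4\ell}Y_h\,ds .
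\end{equation}
Sum \eqref{pieces} over $t^{-1}\lesssim\lambda\lesssim t^{-8\ell}$. By \eqref{trace}, the higher frequencies contribute $O(t^{4\ell}E_h)$. Thus
\[
Y_h(t)\lesssim(\ep+\ep_1^2t^{\delta_h+4\ell})\log t+\ep_1t^{\delta_h+4\ell}+\ep_1t^{-4\ell}\int_2^ts^{-1+4\ell}Y_h\,ds .
\]
The first two terms are $O(\ep_1t^{\delta_h+5\ell})$. In Case A this uses $\ep_1\log t\le c_0$. The last term is absorbed after taking the supremum of $t^{-\delta_h-5\ell}Y_h$. Returning to \eqref{Nh} gives the bound for $\N_h$.
\end{proof}

Let $e_a=\frac12g\,\p_tU_a\cdot\p_tU_a+\frac12A^{il}\p_lU_a\cdot\p_iU_a$, which is comparable to $|\p U_a|^2$. From \eqref{comm2} and Lemma \ref{structure} we obtain the energy identity
\begin{gather}
\p_te_a-\p_i(A^{il}\p_lU_a\cdot\p_tU_a)=\mathcal R_a,\label{enid}\\
\mathcal R_a=(Q_a'+C_a')\cdot\p_tU_a+O\big((|\p_yu|+|u||\p u|)|\p U_a|^2+|\p u||\p_yU_a||\p U_a|\big).\notag
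\end{gather}

\begin{lemma}\label{energy}
Let $2\le T\le T'\le\min(2T,T_*)$, and put $\E=\ep_1T^{\delta_h}$. Let $\mathcal J$ be the supremum of
\[
\Big|\int_T^{T'}\!\!\int p\,\mathcal R_a\,dx\,dt\Big|
\]
over $|a|\le N$, $[a]\le h$, and functions $p(t,x)$ with $|p|\le1$ and $|\nabla p|\le1$. Then $\mathcal J\lesssim\ep_1\E^2$.
\end{lemma}

\begin{proof}
The terms $C_a'\cdot\p_tU_a$ and $|u||\p u||\p U_a|^2$ are acceptable by \eqref{cubic} and \eqref{boot}. The rest of $\mathcal R_a$ has $L^1$ norm $O(\ep_1t^{-1+4\ell}(E_h+Y_h)E_h)$. With Lemma \ref{low}, this proves the result in Case A, and also in Case B for bounded $T$. Now assume Case B with $T$ large. The remaining terms fall into three groups.

\medskip
\noindent\textit{Terms with fewer homogeneous fields.}
Suppose a term of $Q_a'$ has one factor of low index, and its other factor contains fewer than $h$ fields $Z$. Its contribution is at most
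\[
\ep_1T^{4\ell}\,\E\sup_t(E_{h-1}+Y_{h-1})\lesssim\ep_1T^{9\ell-\delta}\E^2 .
\]
This covers all type I terms of $Q_a'$ except those with $c$ low and $[b]=h$. It covers all type II terms except those whose low factor contains no $Z$.

\medskip
\noindent\textit{Products of first derivatives.}
The remaining type II terms, and the other terms displayed in $\mathcal R_a$, are bounded by
\begin{equation}\label{group2}
|\p_yU_b||\p U_c||\p U_a|+|\p U_b||\p_yU_c||\p U_a|,
\end{equation}
with $b$ low, $[b]=0$, $|c|\le N$ and $[c]\le h$. By \eqref{sharp}, the first product contributes $O(\ep_1\E^2)$.

For the second, let $\rho\ge T^{1/2}$. Multiply \eqref{enid} for $U_c$ by $p(t\mp z)$, where $p(0)=0$ and $p'=\rho^{-1}\mathbf 1_{[0,\rho]}$. We get
\[
\frac d{dt}\int p\,e_c\,dx=\int p'\,(e_c\pm A^{3l}\p_lU_c\cdot\p_tU_c)\,dx+\int p\,\mathcal R_c\,dx .
\]
By Lemma \ref{structure}, the expression in parentheses is at least
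\[
\tfrac12|\p_tU_c\pm\p_zU_c|^2+\tfrac12k_0|\nabla_yU_c|^2-C|u||\p U_c|^2 .
\]
The last term contributes $O(\rho^{-1}T^\ell\E^2)=O(\E^2)$. Using both signs, we conclude that
\[
\int_T^{T'}\!\!\int_{m\le\rho}|\p_yU_c|^2\,dx\,dt\lesssim\rho\,(\E^2+\mathcal J).
\]
Summing over dyadic $\rho$ with $T^{1/2}\le\rho\lesssim T$ gives
\[
\int_T^{T'}\!\!\int\Big(\frac t{m+\sqrt t}\Big)^{1/4}|\p_yU_c|^2\,dx\,dt\lesssim T(\E^2+\mathcal J).
\]
By \eqref{sharp} and Cauchy--Schwarz, the second product in \eqref{group2} contributes $O(\ep_1\E(\E^2+\mathcal J)^{1/2})$.

\medskip
\noindent\textit{Terms with an undifferentiated factor of top order.}
It remains to bound $I(\p_tU_a,U_b)$, where
\[
I(V,U)=\int_T^{T'}\!\!\int p\,V\cdot\m(U,H)\,dx\,dt,\qquad H=\p_y\p U_c,
\]
$c$ is low, and $|b|=[b]=h\ge1$. We may assume $k_2\ne1$, since otherwise $\m=0$. By \eqref{dec2},
\begin{equation}\label{H}
|H|+|\nabla H|\lesssim\ep_1T^{-1+4\ell}(\theta/\jp d)^{1/40}\jp d^{-9/8}\mathbf 1_\K .
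\end{equation}
In particular $|I(V,U)|\lesssim\ep_1T^{4\ell}\sup_t\norm V\norm U_*$.

Choose dyadic $\lambda_0\sim T^{-1+\delta/2}$ and $\lambda_1\sim T^{20\ell}$. We first remove the frequencies outside $(\lambda_0,\lambda_1]$. Moving the projection to the other factors and using Lemma \ref{low},
\[
|I(P_{>\lambda_1}\p_tU_a,U_b)|\lesssim\lambda_1^{-1}\E\int_T^{T'}\norm{\nabla(p\,\m(U_b,H))}\,dt\lesssim\ep_1\lambda_1^{-1}T^{9\ell}\E^2 .
\]
Next, $\norm{P_{\le\lambda_0}\p_tU_a}\lesssim\lambda_0^{1/2}T^{9\ell}\E$ and $\norm{P_{>\lambda_1}U_b}\lesssim\lambda_1^{-1}\E$. All three pieces contribute $O(\ep_1\E^2)$.

For the low frequencies of $U_b$, write $U_b=ZU_{b'}$ with $[b']=h-1$. Apart from the constant matrix in $Z_0$, the operator $Z$ is a sum of terms $t\p$ and $x_i\p$. The commutator $[P_{\le\lambda_0},x_i]$ is a multiplier of size $\lambda_0^{-1}\lesssim T$, supported in $|\xi|\lesssim\lambda_0$. Since $|x|\lesssim T$ in $\K$, the bounds \eqref{trace} and \eqref{pieces} and Lemma \ref{low} give
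\[
\norm{P_{\le\lambda_0}U_b}_*\lesssim T\lambda_0^{1/2}\N_{h-1}(4\lambda_0,t)+\norm{P_{\le\lambda_0}U_{b'}}_*\lesssim T^{9\ell-\delta/2}\E .
\]
This piece also contributes $O(\ep_1\E^2)$.

We are left with $I(V,U)$, where $V$ and $U$ are the sums of $P_\lambda\p_tU_a$ and $P_\lambda U_b$ over $\lambda_0<\lambda\le\lambda_1$. They satisfy $\norm V\lesssim\E$ and $\norm U_*\lesssim T^{19\ell}\E$. Put
\[
\zeta=T^{-\delta/40},\qquad\Sigma_j=\{T\le t\le T',\ |q_j|\le T^\kappa,\ |y|\ge\zeta T\}\subset\G_j^* .
\]
Outside $\Sigma_1\cup\Sigma_2$ we have $\theta/\jp d\lesssim\zeta$. By \eqref{H}, that region contributes $O(\ep_1\zeta^{1/40}T^{23\ell}\E^2)$. On $\Sigma_j$ we use that $\m$ is null and $\Pi$ has rank one:
\begin{equation}\label{nullsplit}
|V\cdot\m(U,H)|\lesssim|\Pi^\perp V||U||H|+|V||\Pi^\perp U||H|+|V||U||\Pi^\perp H| .
\end{equation}
By \eqref{pol}, $|\Pi^\perp H|\lesssim\ep_1T^{-6/5}\jp d^{-5/8}$ on $\Sigma_j$, so the last term is acceptable.

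Take $\chi$ as in Lemma \ref{led}, equal to $1$ on $\Sigma_j$. That lemma applies because $\lambda_0T\sim\zeta^{-20}$. Together with Lemma \ref{low} it gives
\[
\norm{\chi\Pi^\perp V}_{t,x}\lesssim\zeta T^{1/2}\sum_\lambda\N_h(2\lambda,T')\lesssim\zeta T^{1/2+29\ell}\E .
\]
Since $|\nabla(\chi\Pi^\perp)|\lesssim\lambda$, the first inequality in \eqref{trace} gives
\[
\norm{\chi\Pi^\perp P_\lambda U_b}_*^2\lesssim\lambda\norm{\chi\Pi^\perp P_\lambda U_b}\,\norm{P_\lambda U_b}.
\]
Integrate in time, apply Lemma \ref{led}, and sum over $\lambda$. The result is
\[
\Big(\int_T^{T'}\norm{\chi\Pi^\perp U}_*^2\,dt\Big)^{1/2}\lesssim(\zeta T)^{1/2}\sum_\lambda\lambda^{-1/2}\N_h(2\lambda,T')\lesssim\zeta^{1/2}T^{1/2+19\ell}\E .
\]
By \eqref{H}, the first two terms of \eqref{nullsplit} therefore contribute $O(\ep_1\zeta^{1/2}T^{52\ell}\E^2)$. Because $\ell\le10^{-6}\delta$, we have $\zeta^{1/40}T^{52\ell}\le1$.

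Adding the three groups gives $\mathcal J\lesssim\ep_1\E^2+\ep_1\E\mathcal J^{1/2}$. Since $\mathcal J$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{global} and \ref{almost}]
Integrate \eqref{enid}, and sum Lemma \ref{energy} over dyadic $T$. This gives
\[
E_h(t)^2\lesssim\ep^2+\ep_1^3t^{2\delta_h},\qquad0\le h\le N .
\]
Choose $C_1$ large, then $c_0$ small, then $\ep$ small. This estimate and Lemma \ref{pointwise} give \eqref{boot} with $\ep_1/2$ in place of $\ep_1$. By continuity and local existence, the solution extends and satisfies \eqref{boot} for all $t\ge2$ in Case B, and for $t\le\exp(c_0/(C_1\ep))$ in Case A. We have $\delta_N=1/100$, and the bound for $\nabla_yu$ is contained in \eqref{sharp}.
\end{proof}

\section{Unequal Splay and Bend Constants}

The obstruction is the genuine nonlinearity of splay waves found in \cite{HS,AH}.

\begin{proof}[Proof of Theorem \ref{fail}]
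Let $0\ne f\in C_0^\infty((1,\frac32))$ and $r=r_1$. The function $\nabla_y(f(t-r)/r)$ solves $Lu=0$ for $t\ge2$. Let $u_0,u_1$ be its data at $t=2$. These data are invariant under the rotations and reflections of $\R^2$, acting on $y$ and $u$ together. By uniqueness so is the nonlinear solution, which is therefore parallel to $\e_1(y)$.

Suppose the stated bound holds, and apply Lemma \ref{transport} with $j=1$, $M'=3$ and $\ep_1=C\ep$. Write $G_0=\gamma\e_1$. By \eqref{Q} and \eqref{pol}, along the characteristics of \eqref{tr} in $\G_1$,
\begin{equation}\label{ric}
\frac{d\gamma}{dt}=\frac\mu{4r}\gamma^2+O(\ep_1t^{-6/5}),\qquad\mu=(\p_ir)(\p_lr)\dot A^{il}[\e_1]\e_1\cdot\e_1 .
\end{equation}
To compute $\mu$, put $u=s\e_1$, $w=\e_1$ and $\xi=\nabla r$ in \eqref{symbol}. The vectors $n,\xi,\nu$ are then coplanar, and $|\nu|^2=1+O(s^2)$. Differentiating at $s=0$ gives
\[
\mu=\frac{2(1-k_1)\,z|y|}{k_1r^2}.
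\]

Fix a ray on which $\mu>0$. For the linear solution with data $\ep(u_0,u_1)$, we have $\gamma=-\ep k_1^{-1}\vartheta f''(q)+O(\ep/t)$. Since $f''$ takes both signs, there is $q_0$ with $-k_1^{-1}\vartheta f''(q_0)=3c_1>0$. Fix a large time $t_2$, depending on $C$ but not on $\ep$. Up to time $t_2$ the nonlinear and linear solutions differ by $O(\ep^2)$ in $C^1$. So for small $\ep$ we have $\gamma\ge2c_1\ep$ at $t=t_2$, $q=q_0$.

Along the characteristic through this point, $|q-q_0|\lesssim\ep_1t^\eta$, so it remains in $\G_1$. If $t_2$ is large enough, the error in \eqref{ric} integrates to at most $c_1\ep$. Hence
\[
\gamma(t)\ge c_1\ep+\frac\mu8\int_{t_2}^t\gamma^2\,\frac{ds}s .
\]
This forces $\gamma$ to become unbounded no later than time $t_2\exp(8/(\mu c_1\ep))$. For $C_*=9/(\mu c_1)$ and small $\ep$, that contradicts the smoothness of the solution.
\end{proof}

\end{document}
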